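\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coass}{Coass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ndim}{Ndim}
\DeclareMathOperator{\Mag}{mag}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ux}{\underline{x}}
\newcommand{\hR}{\widehat R}
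\newcommand{\EE}{\mathbb E}
\newcommand{\bH}{\mathbf H}
\newcommand{\limone}{\varprojlim\nolimits^1}

\begin{document}
\title{A vanishing theorem for local homology of arbitrary modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove a dual of Grothendieck's vanishing theorem for every module $M$ over a noetherian ring $R$: the local homology of $M$ vanishes above the dimension of the Matlis dual of $M$. It also vanishes above the Noetherian dimension of $M$, which Cuong and Nam had shown for linearly compact modules. Hatamkhani and Divaani-Aazar conjectured that it vanishes above the magnitude of $M$. We show that their conjecture holds over $R$ if and only if $R/\p$ is semi-local for every prime $\p$ of height at least two. Thus it is true over all local rings and false over $\mathbb Z[x,y]$. The proofs rest on a theorem on annihilators in linearly compact modules, which also proves Z\"oschinger's conjecture that a module over a local ring has only finitely many minimal co-associated primes.
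\bigskip

\section{Introduction}\label{S:intro}

Let $I$ be an ideal of a commutative noetherian ring $R$. The study of the left derived functors $L^I_i$ of $I$-adic completion goes back to E. Matlis \cite{Mat}. J. P. C. Greenlees and J. P. May \cite{GM} identified them with local homology functors built from Koszul complexes. N. T. Cuong and T. T. Nam \cite{CN0}, \cite{CN} worked with the modules
$$H^I_i(M)=\varprojlim_t \Tor^R_i(R/I^t,M),$$
which are quotients of the $L^I_i(M)$. For a linearly compact module $M$ they showed that the two constructions agree and that they vanish above the Noetherian dimension $\Ndim M$ \cite[3.5, 4.8]{CN}. They also showed that this bound is attained when $R$ is local, $I$ is the maximal ideal, $M$ is semi-discrete and $\Ndim M\ne1$ \cite[4.10]{CN}.

The model for these results, Grothendieck's vanishing theorem, needs no hypothesis on the module, and a dual of the same generality has been sought. Put $\EE=\bigoplus_\m E(R/\m)$, where $\m$ runs over the maximal ideals, and $M^\vee=\Hom_R(M,\EE)$. A. S. Richardson \cite[4.2]{Ri} obtained the bound $\dim M^\vee$ for finitely generated and for artinian modules. M. Hatamkhani and K. Divaani-Aazar \cite{HD} turned to the magnitude
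$$\Mag M=\sup\{\dim R/\p\mid \p\in\Coass M\}$$
of S. Yassemi \cite{Y}, which is at most $\dim M^\vee$. They conjectured, for arbitrary $R$, $I$ and $M$, that
\begin{equation}\label{E:conj}
L^I_i(M)=0\quad\text{for all } i>\Mag M.
\end{equation}
They proved this for linearly compact modules and several other classes \cite[2.8]{HD}. Over a complete local ring they reduced it to a conjecture of H. Z\"oschinger \cite{Z}, namely that every module over a local ring has only finitely many minimal co-associated primes. Z\"oschinger had proved the latter when $\Coass M$ is countable \cite[1.5]{Z}.

In this paper we remove all hypotheses on the module from the vanishing theorems of Cuong--Nam and Richardson, and we decide both conjectures. The contents of the sections are as follows.

Section \ref{S:lc} contains the main tool. A linearly compact module over a complete local ring has an open submodule whose annihilator is, up to radical, that of a single element (Theorem \ref{T:ann}). Applied to a Matlis dual, this proves Z\"oschinger's conjecture over every local ring (Theorem \ref{T:Z}).

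Section \ref{S:kos} gives criteria for an inverse system of Koszul homology modules to be pro-zero.

In section \ref{S:van} we prove the main theorem (Theorem \ref{T:main}). It involves an integer $c_I(M)$, which for $M\neq0$ is at most $\min\{\Mag M,\Ndim M\}$. For every module $M$ and every $i>c_I(M)$ we show that $H^I_i(M)=0$ and that
$$L^I_i(M)=0\iff H^{i+1}_I(M^\vee)=0.$$
We obtain, with no hypothesis on $R$ or $M$,
$$L^I_i(M)=0\quad\text{for all } i>\min\{\dim M^\vee,\ \Ndim M\}$$
(Corollary \ref{C:van}). Over a semi-local ring, $c_I(M)$ is the least non-negative integer above which the functors $L^I_i$ vanish on all subquotients of $M$.

In section \ref{S:mag} we show that \eqref{E:conj} holds for all $I$ and $M$ if and only if $R/\p$ is semi-local for every prime $\p$ of height at least two (Corollary \ref{C:rings}). For each single ideal $I$ we determine how far \eqref{E:conj} can fail (Theorem \ref{T:e}).

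Section \ref{S:mac} concerns the duality theorem \cite[6.4]{CN}. Over a complete local ring, its formula for the local homology of the Macdonald dual of $X$ is extended to the functors $L^I_i$ in all degrees $i\geq\dim X$. The extended formula can fail one degree lower.

In the last section we describe the co-associated primes of an arbitrary module over a local ring. With a theorem of M. Hochster and J. Jeffries, this proves a conjecture of M. Hellus in prime characteristic.

All rings are commutative and noetherian. The dimension of a module is the dimension of its support. Results of \cite{CN} are quoted by their numbers in the arXiv version.

\section{Annihilators in linearly compact modules}\label{S:lc}

We follow the terminology of I. G. Macdonald \cite{Mac}. Thus a Hausdorff topological module, whose open submodules form a base at $0$, is {\it linearly compact} if every family of closed cosets with the finite intersection property has a common point. Discrete artinian modules are linearly compact, and so are inverse limits of linearly compact modules (see \cite[\S2]{CN}). In particular a finitely generated module over a complete local ring is linearly compact in its adic topology.

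\begin{theorem}\label{T:ann}
Let $(R,\m)$ be a complete local ring and $X$ a linearly compact $R$-module. Then every sufficiently small open submodule $U$ of $X$ contains an element $y$ with
$$\sqrt{\Ann_R y}=\sqrt{\Ann_R U}.$$
\end{theorem}

The proof is a category argument. Its pattern, in which a small element is written as a difference of two general ones, is that of Kaplansky's theorem on locally algebraic operators \cite{Ka}. Recently T. Mahmut\c{c}epo\u{g}lu \cite{Mah} applied Baire's theorem to Matlis duals of cyclic $\mathcal D$-modules in characteristic zero, using the sets of elements whose annihilator lies in a given power of $\m$. For an arbitrary module these sets need not be dense, and we use instead the points at which the annihilator varies continuously.

Two lemmas are needed. In both, $R$ and $X$ are as in \ref{T:ann}, and we write $\fa(y)=\Ann_Ry$.

\begin{lemma}\label{L:baire}
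A countable intersection of dense open subsets of $X$ is dense.
\end{lemma}
\begin{proof}
Let $G_1,G_2,\ldots$ be dense open sets and $C_0$ a coset of an open submodule. Choose successively cosets of open submodules $C_n\subseteq C_{n-1}\cap G_n$. These cosets are closed, so they have a common point. It lies in $C_0\cap\bigcap_nG_n$.
\end{proof}

\begin{lemma}\label{L:cont}
For $n\geq1$, let $G_n$ be the set of points of $X$ having a neighbourhood on which $z\mapsto\fa(z)+\m^n$ is constant. Then $G_n$ is open and dense.
\end{lemma}
\begin{proof}
Openness is clear. We claim that for each $y\in X$ there is an open submodule $U$ such that
\begin{equation}\label{E:usc}
\fa(z)\subseteq\fa(y)+\m^n\quad\text{for all } z\in y+U.
\end{equation}
This is a form of Chevalley's lemma. The ideals $(V:_Ry)$, for $V$ an open submodule, form a downward directed family with intersection $\fa(y)$. As $R/\m^n$ is artinian, the ideals $(V:_Ry)+\m^n$ have a least member, say for $V=U$. Let $a\in(U:_Ry)$. The sets $(V:_Ry)\cap(a+\m^n)$ are non-empty closed cosets in $R$ with the finite intersection property. They therefore have a common point, which means that $a\in\fa(y)+\m^n$. Since $\fa(z)\subseteq(U:_Rz)=(U:_Ry)$ for $z\in y+U$, we get \eqref{E:usc}.

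Now let $W$ be a non-empty open set, and choose $y\in W$ with $\fa(y)+\m^n$ minimal. By \eqref{E:usc} and minimality, $\fa(z)+\m^n$ is constant on $W\cap(y+U)$. Hence $y\in W\cap G_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ann}]
The set $G=\bigcap_nG_n$ is dense by \ref{L:baire} and \ref{L:cont}. Put
$$J=\sum_{y\in G}\fa(y),$$
and choose generators $a_1,\ldots,a_s$ of $J$, $s\geq1$, with $a_j\in\fa(y_j)$ and $y_j\in G$. By the Artin--Rees lemma there is an $n$ with $J\cap\m^n\subseteq\m J$. Let $U$ be any open submodule so small that $\fa(z)+\m^n$ is constant on each of the cosets $y_j+U$. If $z\in G\cap(y_j+U)$, then $\fa(z)\subseteq J$, and so
\begin{equation}\label{E:aj}
a_j\in(\fa(z)+\m^n)\cap J=\fa(z)+(\m^n\cap J)\subseteq\fa(z)+\m J.
\end{equation}

Let $u\in U$ and $1\leq j\leq s$. Apply \ref{L:baire} to the sets $G_n$ and their translates $G_n-u$. We find $z\in y_j+U$ such that both $z$ and $z+u$ lie in $G$. The ideal $\fa(z)\fa(z+u)$ kills $u=(z+u)-z$. Hence \eqref{E:aj}, for $z$ and for $z+u$, gives
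$$a_j^2\in\big(\fa(z)+\m J\big)\big(\fa(z+u)+\m J\big)\subseteq\fa(u)+\m J^2.$$
Every monomial of degree $s+1$ in $a_1,\ldots,a_s$ contains a square. Therefore
$$J^{s+1}=(a_1^2,\ldots,a_s^2)J^{s-1}\subseteq\fa(u)+\m J^{s+1}.$$
Thus $J^{s+1}u=\m J^{s+1}u$, and $J^{s+1}u=0$ by Nakayama's lemma.

We have shown that $J^{s+1}U=0$. For any $y\in G\cap U$ we now have
$$\fa(y)^{s+1}\subseteq J^{s+1}\subseteq\Ann_RU\subseteq\fa(y),$$
which proves the theorem.
\end{proof}

A prime is {\it co-associated} to $M$ if it is the annihilator of an artinian quotient of $M$, and $\Coass M$ denotes the set of these primes. An artinian module embeds in a finite power of $\EE$, so $\Coass M\subseteq\Ass M^\vee$. If $R$ is semi-local, then $\EE$ is artinian and the two sets are equal. Consequently
\begin{equation}\label{E:magdim}
\Mag M\leq\dim M^\vee,\quad\text{with equality if $R$ is semi-local.}
\end{equation}
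Over a local ring $(R,\m)$ we write $E=E(R/\m)$ and $D(M)=\Hom_R(M,E)$. The latter is a module over the completion $\hR$.

\begin{theorem}\label{T:Z}
Let $(R,\m)$ be a local ring and $M$ a non-zero $R$-module. There is a finitely generated submodule $N$ of $M$ with the following properties.

\noindent (i) Every prime minimal over $\Ann_{\hR}(\hR\otimes_RM/N)$ belongs to $\Ass_{\hR}D(M)$.

\noindent (ii) $\Supp_RD(M)=V(\Ann_RM/N)\cup\{\m\}$.

\noindent In particular, $\Coass M$ has only finitely many minimal members.
\end{theorem}
\begin{proof}
We have $D(M)=\varprojlim D(N)$, where $N$ runs over the finitely generated submodules of $M$, and each $D(N)$ is an artinian $\hR$-module. So $D(M)$ is a linearly compact $\hR$-module in which the submodules $D(M/N)$ form a base at $0$. By \ref{T:ann} there are such an $N$ and an element $y\in U=D(M/N)$ with $\sqrt{\Ann_{\hR}y}=\sqrt{\Ann_{\hR}U}$.

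Since $U\cong\Hom_{\hR}(\hR\otimes_RM/N,E)$, the modules $U$ and $\hR\otimes_RM/N$ have the same annihilator in $\hR$. The primes minimal over it are associated to $\hR y\subseteq D(M)$. This proves (i).

Contracting to $R$, we get $\sqrt{\Ann_Ry}=\sqrt{\Ann_RU}=\sqrt{\Ann_RM/N}$. Hence $\Supp_RU=V(\Ann_RM/N)$. As $D(M)\neq0$ and $D(M)/U\cong D(N)$ is artinian, (ii) follows. Finally, the minimal members of $\Coass M=\Ass_RD(M)$ are those of the closed set $\Supp_RD(M)$.
\end{proof}

\section{Inverse systems of Koszul homology modules}\label{S:kos}

Fix generators $\ux=x_1,\ldots,x_r$ of $I$ and put $\ux(t)=x_1^t,\ldots,x_r^t$. The Koszul homology modules of an $R$-module $M$ form an inverse system
$$\bH_i(M)=\{H_i(\ux(t),M)\}_{t\geq1},$$
whose limit is $H^I_i(M)$ by \cite[3.2]{CN}. The description of $L^I_i$ by the telescope of Koszul complexes \cite[\S2]{GM} gives an exact sequence
\begin{equation}\label{E:GM}
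0\longrightarrow\limone\bH_{i+1}(M)\longrightarrow L^I_i(M)\longrightarrow H^I_i(M)\longrightarrow0.
\end{equation}
The Koszul cohomology modules $H^i(\ux(t),M)$ have direct limit $H^i_I(M)$ by \cite[\S2]{Gr}. Since $\EE$ is injective, it follows that
\begin{equation}\label{E:dual}
\varinjlim_tH_i(\ux(t),M)^\vee\cong H^i_I(M^\vee).
\end{equation}

An inverse system $\{T_t\}_{t\geq1}$ is {\it pro-zero} if for each $t$ the map $T_s\to T_t$ is zero for large $s$. In that case $\varprojlim T_t$, $\limone T_t$ and $\varinjlim T_t^\vee$ all vanish. In an exact sequence of three systems, the middle one is pro-zero if the outer ones are. For $N$ finitely generated, $\bH_i(N)$ is pro-zero for all $i>0$ by \cite[2.5]{Gr}.

\begin{lemma}\label{L:unif}
Let $S$ be a noetherian $R$-algebra and $n\geq0$.

\noindent (i) Given $t_0$, there are $t_0\leq t_1\leq\cdots\leq t_r$ such that, for all $j$ and all $k<r$, the image of
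$$\theta^j_k:H^j(\ux(t_k),S)\longrightarrow H^j(\ux(t_{k+1}),S)$$
embeds in $H^j_I(S)$.

\noindent (ii) Let $t_0\leq\cdots\leq t_r$ be any positive integers such that $\theta^j_k=0$ for all $j>n$ and $k<r$. Then $H_i(\ux(t_r),B)\to H_i(\ux(t_0),B)$ is zero for all $i>n$ and all $S$-modules $B$.

\noindent (iii) If $H^j_I(S)=0$ for all $j>n$, then $\bH_i(B)$ is pro-zero for all $i>n$ and all $S$-modules $B$.
\end{lemma}
\begin{proof}
(i) The kernel of $H^j(\ux(t_k),S)\to H^j_I(S)$ is finitely generated, so it is killed by some transition map. Only the indices $0\leq j\leq r$ occur.

(ii) We show by induction on $k$ that $H_i(\ux(t_k),B)\to H_i(\ux(t_0),B)$ is zero for all $B$ and all $i>\max\{n,r-k\}$. For $k=0$ the modules vanish. Assume the claim for some $k<r$, and let $i>\max\{n,r-k-1\}$. Take an exact sequence $0\to B\to W\to B'\to0$ with $W$ an injective $S$-module. It yields exact sequences
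$$H_{i+1}(\ux(t),B')\longrightarrow H_i(\ux(t),B)\longrightarrow H_i(\ux(t),W),$$
compatible with the transition maps. We have
$$H_i(\ux(t),W)\cong\Hom_S(H^i(\ux(t),S),W),$$
so the transition map from $t_{k+1}$ to $t_k$ is zero on the right-hand terms. Hence the image of $H_i(\ux(t_{k+1}),B)$ in $H_i(\ux(t_k),B)$ comes from $H_{i+1}(\ux(t_k),B')$. By the inductive hypothesis for $B'$, it maps to zero at $t_0$. The case $k=r$ is the assertion.

(iii) follows from (i) and (ii).
\end{proof}

\begin{lemma}\label{L:fg}
Let $\{T_t\}$ be an inverse system with $\varinjlim T_t^\vee=0$. Then for each $t$ the image of $T_s\to T_t$ is finitely generated for large $s$.
\end{lemma}
\begin{proof}
Let $N_s$ denote this image, and suppose that no $N_s$, $s\geq t$, is finitely generated. Starting from $F_{t-1}=0$, we construct an ascending chain of finitely generated submodules $F_s\subseteq T_t$ and compatible maps $f_s:F_s\to\EE$ with $f_s(F_s\cap N_s)\neq0$. Choose $z\in N_s\setminus F_{s-1}$, put $F_s=F_{s-1}+Rz$, and extend $f_{s-1}$ to $F_s$. If the extension kills $z$, add to it a non-zero map $F_s/F_{s-1}\to\EE$.

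As $\EE$ is injective, the $f_s$ extend to a map $f\in T_t^\vee$. It vanishes on no $N_s$, so its class in the direct limit is non-zero, a contradiction.
\end{proof}

We call a system {\it locally pro-zero} if its localization at every maximal ideal is pro-zero.

\begin{proposition}\label{P:tower}
Let $\{T_t\}$ be locally pro-zero. Then $\varprojlim T_t=0$, and the following are equivalent:

\noindent (i) $\{T_t\}$ is pro-zero;

\noindent (ii) $\varinjlim T_t^\vee=0$;

\noindent (iii) $\limone T_t=0$.

\noindent They hold if $R$ is semi-local, or if no $T_t$ contains an infinite direct sum of non-zero submodules.
\end{proposition}
\begin{proof}
Each component of an element of $\varprojlim T_t$ vanishes at all maximal ideals, hence is zero. Condition (i) implies (ii) and (iii), and it clearly holds when $R$ is semi-local.

Assume that (i) fails. Fix $t$ such that the image $N_s$ of $T_s\to T_t$ is non-zero for all $s\geq t$. By hypothesis $\bigcap_s\Supp N_s=\emptyset$. Since $\Spec R$ is quasi-compact, we have the following fact.

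\smallskip
\noindent$(*)$ If $s_1<s_2<\cdots$, there is no descending chain of non-empty closed sets $Z_k\subseteq\Spec R$ with $Z_k\subseteq\Supp N_{s_k}$.
\smallskip

\noindent In particular no $N_s$ is finitely generated. So (ii) fails, by \ref{L:fg}.

Next choose inductively $t\leq s_1<s_2<\cdots$ and elements $z_k\in N_{s_k}$ such that $\p_k=\Ann_Rz_k$ is prime and $(N_{s_{k+1}})_{\p_k}=0$. The primes $\p_k$ are distinct. Comparing associated primes, we see that the sum $\sum_kRz_k\subseteq T_t$ is direct. This proves the last assertion.

Finally, suppose that (iii) holds. Let $w_{s_k}\in T_{s_k}$ be a lift of $z_k$, and put $w_s=0$ for all other $s$. By (iii) there are $v_s\in T_s$ with $w_s=v_s-\varphi_s(v_{s+1})$ for all $s$, where the $\varphi_s$ are the transition maps. Let $u_k\in N_{s_k}$ be the image of $v_{s_k}$. Then
$$u_k=z_k+\cdots+z_l+u_{l+1}\quad\text{for all } l\geq k.$$
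After localization at $\p_l$, the element $u_{l+1}$ vanishes. The element $z_k+\cdots+z_l$ does not, because the sum is direct. So the closure $Z_k$ of $\{\p_l\mid l\geq k\}$ lies in the closed set $\Supp Ru_k\subseteq\Supp N_{s_k}$. This contradicts $(*)$, and therefore (iii) fails.
\end{proof}

\section{Vanishing and non-vanishing for arbitrary modules}\label{S:van}

For a maximal ideal $\m$ of $R$, let $\hR_\m$ be the completion of $R_\m$. Let $\mathcal P_\m(M)$ be the set of associated primes of the $\hR_\m$-module
$$\Hom_R(M,E(R/\m))=D(M_\m).$$

\begin{definition}\label{D:c}
We denote by $c_I(M)$ the least integer $n\geq0$ such that $H^j_I(\hR_\m/\fP)=0$ for all $j>n$, all maximal ideals $\m$ and all $\fP\in\mathcal P_\m(M)$.
\end{definition}

This integer exists and is at most the number of generators of $I$. We can now state the main theorem.

\begin{theorem}\label{T:main}
Let $M$ be a non-zero $R$-module, $Q$ a subquotient of $M$, and $c=c_I(M)$. Then $c\leq\min\{\Mag M,\Ndim M\}$, and the following hold.

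\noindent (i) $H^I_i(Q)=0$ for all $i>c$.

\noindent (ii) For each $i>c$, we have $L^I_i(Q)=0$ if and only if $H^{i+1}_I(Q^\vee)=0$.

\noindent (iii) If $R$ is semi-local or $\Ndim Q$ is finite, then $L^I_i(Q)=0$ for all $i>c$, and $L^I_c(Q)\cong H^I_c(Q)$.

\noindent (iv) If $c>0$, then $M$ has an artinian quotient $A$ with $H^I_c(A)\neq0$ and $L^I_c(A)\neq0$.
\end{theorem}

For the definition of $\Ndim$ and its behaviour in exact sequences we refer to \cite[\S4]{CN}. The proof uses two lemmas. The first produces the artinian quotients.

\begin{lemma}\label{L:art}
Let $\fP\in\mathcal P_\m(M)$ and $S=\hR_\m/\fP$. Then $M$ has an artinian quotient $A$ such that
$$H^I_i(A)\cong\Hom_{\hR_\m}(H^i_I(S),E(R/\m))\quad\text{for all } i.$$
Moreover, $\dim S\leq\min\{\Mag M,\Ndim M\}$.
\end{lemma}
\begin{proof}
Choose $g:M\to E(R/\m)$ with annihilator $\fP$, and put $A=g(M)$. The $R$-submodules of $E(R/\m)$ are the same as its $\hR_\m$-submodules. So $A$ is an $\hR_\m$-submodule with annihilator $\fP$, and Matlis duality gives $A\cong\Hom_{\hR_\m}(S,E(R/\m))$. Hence $H_i(\ux(t),A)$ is the Matlis dual over $\hR_\m$ of $H^i(\ux(t),S)$. The formula follows on passing to the limit.

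The contraction $\p$ of $\fP$ to $R$ equals $\Ann_RA$, so $\p\in\Coass M$. Therefore
$$\dim S\leq\dim R_\m/\p R_\m\leq\Mag M.$$
Also $\dim S=\Ndim A\leq\Ndim M$, by \cite[4.6 (ii)]{CN} applied over $\hR_\m$.
\end{proof}

\begin{lemma}\label{L:loc}
If $Q$ is a subquotient of $M$, then $\bH_i(Q)$ is locally pro-zero for all $i>c_I(M)$.
\end{lemma}
\begin{proof}
Koszul homology commutes with localization, and $c_{IR_\m}(M_\m)\leq c_I(M)$. So we may assume that $R$ is local and $M\neq0$. Take $N$ as in \ref{T:Z} and put $\fb=\Ann_{\hR}(\hR\otimes_RM/N)$. Write $Q=M'/M''$ with $M''\subseteq M'\subseteq M$, and let $Q_0$ be the image of $M'\cap N$ in $Q$. Then $Q_0$ is finitely generated and $Q/Q_0$ is a subquotient of $M/N$.

By flatness, $\fb$ kills $B=\hR\otimes_RQ/Q_0$. Hence $B$ has a finite filtration each of whose factors is killed by a prime $\fP$ minimal over $\fb$. These primes lie in $\mathcal P_\m(M)$ by \ref{T:Z} (i). Let $i>c_I(M)$. Applying \ref{L:unif} (iii) to the rings $\hR/\fP$, we find that $\bH_i$ is pro-zero on each factor, and hence on $B$. By faithful flatness $\bH_i(Q/Q_0)$ is pro-zero. Since $i>0$, the system $\bH_i(Q_0)$ is pro-zero as well. Therefore so is $\bH_i(Q)$.
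\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The inequality for $c$ follows from \ref{L:art} and Grothendieck's vanishing theorem. By \ref{L:loc}, Proposition \ref{P:tower} applies to $\bH_i(Q)$ for all $i>c$. This gives (i).

(ii) By (i) and \eqref{E:GM} we have $L^I_i(Q)\cong\limone\bH_{i+1}(Q)$. By \ref{P:tower} and \eqref{E:dual}, this module vanishes if and only if $H^{i+1}_I(Q^\vee)$ does.

(iii) We first observe that an infinite direct sum of non-zero modules cannot have finite Noetherian dimension. Otherwise take such a sum of least Noetherian dimension $d$, and regroup it as $\bigoplus_{k\geq1}B_k$, each $B_k$ being again such a sum. The chain of partial sums shows that $\Ndim B_k<d$ for large $k$, which is impossible.

The Koszul homology modules of $Q$ are subquotients of finite powers of $Q$. So if $\Ndim Q$ is finite, they contain no infinite direct sum of non-zero modules. Thus, under either hypothesis, $\bH_i(Q)$ is pro-zero for all $i>c$ by \ref{P:tower}. Now apply \eqref{E:GM}.

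(iv) By the minimality of $c$, there are $\m$ and $\fP\in\mathcal P_\m(M)$ with $H^c_I(\hR_\m/\fP)\neq0$. The module $A$ of \ref{L:art} has $H^I_c(A)\neq0$, and then $L^I_c(A)\neq0$ by \eqref{E:GM}.
\end{proof}

\begin{corollary}\label{C:van}
Let $M$ be any $R$-module. Then $L^I_i(M)=H^I_i(M)=0$ in each of the following cases:

\noindent (i) $i>\dim M^\vee$;

\noindent (ii) $i>\Ndim M$;

\noindent (iii) $R$ is semi-local and $i>\Mag M$.
\end{corollary}
\begin{proof}
We may assume that $M\neq0$. In case (i) we have $i>c_I(M)$ by \eqref{E:magdim}. Moreover $H^{i+1}_I(M^\vee)=0$, since Grothendieck's vanishing theorem holds for arbitrary modules \cite[6.1.2]{BS}. So \ref{T:main} (i) and (ii) apply. The other two cases follow from \ref{T:main} (i) and (iii).
\end{proof}

\begin{corollary}\label{C:nonvan}
Let $(R,\m)$ be a local ring and $M$ any non-zero $R$-module. Then
$$\dim_{\hR}D(M)=\max\{i\mid L^\m_i(Q)\neq0\text{ for some subquotient $Q$ of $M$}\},$$
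and the maximum is attained on an artinian quotient of $M$. The same holds with $H^\m_i$ in place of $L^\m_i$. If $R$ is complete, this number is $\Mag M$.
\end{corollary}
\begin{proof}
Put $d=\dim_{\hR}D(M)$. Then $c_\m(M)\leq d$, so \ref{T:main} gives the vanishing above $d$. Choose $\fP\in\mathcal P_\m(M)$ with $\dim\hR/\fP=d$. Grothendieck's non-vanishing theorem gives $H^d_\m(\hR/\fP)\neq0$, and \ref{L:art} provides the required quotient. The last assertion is \eqref{E:magdim}.
\end{proof}

\begin{remark}
In contrast with \cite[4.10]{CN}, this formula has no exceptional dimension. However, it asserts non-vanishing for a quotient of $M$ and not for $M$ itself. That cannot be avoided, even for linearly compact modules. If $R$ is complete local, then $M=R^{\mathbb N}$ is linearly compact and $\m$-separated, so $L^\m_i(M)=0$ for $i>0$ by \cite[3.5, 3.7]{CN}. On the other hand, a surjection $R^{(\mathbb N)}\to E$ extends to $M$, so $\Mag M=\dim R$.
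\end{remark}

\section{The magnitude bound over non-local rings}\label{S:mag}

Let $e(I)$ be the least integer $n\geq0$ such that $R/\p$ is semi-local for all $\p\in\Supp H^j_I(R)$ and all $j>n$. This number measures the failure of \eqref{E:conj}.

\begin{theorem}\label{T:e}
Put $e=e(I)$.

\noindent (i) For every $R$-module $M$, we have $L^I_i(M)=0$ for all $i>\max\{c_I(M),e-1\}$.

\noindent (ii) If $e\geq2$, there is an $R$-module $M$ with $\Mag M=0$ and $L^I_{e-1}(M)\neq0$.

\noindent Consequently, \eqref{E:conj} holds for all $R$-modules $M$ if and only if $e(I)\leq1$.
\end{theorem}
\begin{proof}
(i) By \ref{T:main} (i) and \eqref{E:GM}, it is enough to show that $\bH_i(M)$ is pro-zero for $i>\max\{c_I(M),e\}$. Given $t_0$, choose $t_1,\ldots,t_r$ as in \ref{L:unif} (i) with $S=R$. For $j>e$, the image of $\theta^j_k$ is isomorphic to a finitely generated submodule of $H^j_I(R)$. Its support is therefore a finite union of sets $V(\p)$ with $R/\p$ semi-local. So the set $\Sigma$ of maximal ideals at which some $\theta^j_k$ with $j>e$ is non-zero is finite.

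For $\m\notin\Sigma$ and $s\geq t_r$, the map
$$H_i(\ux(s),M)\longrightarrow H_i(\ux(t_0),M)$$
vanishes at $\m$, by \ref{L:unif} (ii) with $S=R_\m$. At each of the finitely many $\m\in\Sigma$ it vanishes for large $s$, by \ref{L:loc}. Hence it is zero for large $s$.

(ii) There is a prime $\p\in\Supp H^e_I(R)$ contained in infinitely many maximal ideals. Choose $t$ such that the image of $H^e(\ux(t),R)$ in $H^e_I(R)$ has $\p$ in its support. Choose also distinct maximal ideals $\m_s\supseteq\p$, one for each $s\geq t$. The map $H^e(\ux(t),R)\to H^e(\ux(s),R)$ is non-zero at $\m_s$. Dualizing, we see that
$$H_e(\ux(s),E(R/\m_s))\longrightarrow H_e(\ux(t),E(R/\m_s))$$
is non-zero. Take a cycle whose class has non-zero image, and let $M_s\subseteq E(R/\m_s)$ be the submodule generated by its coordinates. Then $M_s$ has finite length, and $H_e(\ux(s),M_s)\to H_e(\ux(t),M_s)$ is non-zero.

Put $M=\bigoplus_{s\geq t}M_s$. As the $\m_s$ are distinct, each quotient of $M$ is a direct sum of quotients of the $M_s$. An artinian quotient therefore has finite length, and so $\Mag M=0$. By \ref{L:loc} the system $\bH_e(M)$ is locally pro-zero. By construction it is not pro-zero. Hence $\limone\bH_e(M)\neq0$ by \ref{P:tower}, and $L^I_{e-1}(M)\neq0$ by \eqref{E:GM}.
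\end{proof}

\begin{corollary}\label{C:rings}
The following are equivalent:

\noindent (i) $L^I_i(M)=0$ for all ideals $I$, all $R$-modules $M$ and all $i>\Mag M$;

\noindent (ii) $R/\p$ is semi-local for every prime $\p$ of height at least two.

\noindent In particular, (i) holds if $R$ is semi-local or $\dim R\leq2$. For a finitely generated algebra over a field or over $\mathbb Z$, it holds if and only if $\dim R\leq2$.
\end{corollary}
\begin{proof}
A prime in $\Supp H^j_I(R)$ has height at least $j$. So (ii) implies $e(I)\leq1$ for all $I$. Conversely, a prime $\p$ of height $h$ lies in $\Supp H^h_\p(R)$, so $e(\p)\geq h$ if $R/\p$ is not semi-local. The equivalence now follows from \ref{T:e}. For the last assertion, note that a non-maximal prime of a Jacobson ring lies in infinitely many maximal ideals.
\end{proof}

\begin{remark}\label{R:ex}
An explicit counterexample to \eqref{E:conj} is the following. Let $r\geq2$, $R=\mathbb Q[x_1,\ldots,x_r,z]$, $I=(x_1,\ldots,x_r)$ and
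$$M=\bigoplus_{n\geq1}R/(x_1^n,\ldots,x_r^n,z-n).$$
As in the proof of \ref{T:e} (ii), $\Mag M=0$. We have $H_r(\ux(t),M)=0:_M(\ux(t))$, and the transition maps are multiplication by $x_1\cdots x_r$. The generator of the $n$-th summand lies in $H_r(\ux(n),M)$, and its image in $H_r(\ux(1),M)$ is $(x_1\cdots x_r)^{n-1}\neq0$. So $\bH_r(M)$ is locally pro-zero but not pro-zero. It follows that
$$H^I_{r-1}(M)=0\quad\text{and}\quad L^I_{r-1}(M)\cong\limone\bH_r(M)\neq0.$$
Since $r$ is arbitrary, no function of $\Mag M$ alone gives a vanishing bound valid over all noetherian rings.
\end{remark}

\section{Macdonald duality for the derived functors}\label{S:mac}

In this section $(R,\m)$ is a complete local ring with its $\m$-adic topology. The Macdonald dual $X^*$ of a linearly topologized module $X$ consists of the continuous homomorphisms from $X$ to $E$. For $X$ linearly compact one has $D(X^*)\cong X$ by \cite[6.1, 6.3]{CN}, and the duality theorem \cite[6.4 (ii)]{CN} gives
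\begin{equation}\label{E:CN}
H^I_i(X^*)\cong(H^i_I(X))^*\quad\text{for all } i.
\end{equation}
The module $X^*$ need not be linearly compact, so this does not determine $L^I_i(X^*)$.

\begin{theorem}\label{T:dual}
Let $X$ be a linearly compact $R$-module. If $H^{i+1}_I(X)=0$, and in particular if $i\geq\dim X$, then
$$L^I_i(X^*)\cong(H^i_I(X))^*.$$
\end{theorem}
\begin{proof}
Put $T_t=H_{i+1}(\ux(t),X^*)$. By \eqref{E:dual}, $\varinjlim T_t^\vee\cong H^{i+1}_I(X)=0$. So by \ref{L:fg} there are $t_1<t_2<\cdots$ such that the image $B_k$ of $T_{t_{k+1}}\to T_{t_k}$ is finitely generated for every $k$. The $B_k$ form an inverse system of linearly compact modules and continuous maps. Hence $\limone B_k=0$ by Jensen's theorem \cite[7.1]{Je}. The system $\{T_{t_k}/B_k\}$ is pro-zero, so $\limone T_t=0$. Now use \eqref{E:GM} and \eqref{E:CN}.
\end{proof}

\begin{remark}
The formula can fail for $i=\dim X-1$. Let $r\geq2$, $R=\mathbb Q[[x_1,\ldots,x_r]]$ and $X=\prod_{n\geq1}R/(\ux(n))$, with the product topology. Then $\dim X=r$, since $R$ embeds in $X$. The factors are artinian Gorenstein rings, so $X^*\cong\bigoplus_nR/(\ux(n))$. As a $\mathbb Q[x_1,\ldots,x_r]$-module this is the module of \ref{R:ex}, and it has the same Koszul homology systems. Hence $L^\m_{r-1}(X^*)\neq0$, whereas $(H^{r-1}_\m(X))^*\cong H^\m_{r-1}(X^*)=0$.
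\end{remark}

\section{Co-associated primes of local cohomology modules}\label{S:lcoh}

Throughout this section $(R,\m)$ is a local ring, not necessarily complete.

\begin{theorem}\label{T:coass}
Let $M$ be an $R$-module and $\p\neq\m$ a prime.

\noindent (i) $\p\in\Coass M$ if and only if there is no $a\in R\setminus\p$ for which $a(M/\p M)$ is finitely generated.

\noindent (ii) If $M$ is $I$-torsion and $I\not\subseteq\p$, then $\p\in\Coass M$ if and only if $\Ann_R(M/\p M)=\p$.
\end{theorem}
\begin{proof}
Put $B=M/\p M$. Since $D(B)=0:_{D(M)}\p$, we have $\p\in\Coass M$ if and only if $\p\in\Supp D(B)$. We may assume that $B\neq0$.

(i) Suppose that $aB$ is finitely generated and $a\notin\p$. Then $D(B)$ has the submodule $D(B/aB)$, which is killed by $a$, and the quotient $D(aB)$ is artinian. So $\p\notin\Supp D(B)$. Conversely, if $\p\notin\Supp D(B)$, then \ref{T:Z} (ii) gives a finitely generated submodule $N\subseteq B$ and an $a\notin\p$ with $aB\subseteq N$.

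(ii) Choose $x\in I\setminus\p$. If $aB$ is finitely generated, then $x^naB=0$ for some $n$. So an element $a$ as in (i) exists if and only if $\Ann_RB\not\subseteq\p$.
\end{proof}

\begin{corollary}\label{C:faith}
Let $R$ be a local domain, $I$ a non-zero proper ideal and $M$ any $R$-module. Then $(0)\in\Ass D(H^i_I(M))$ if and only if $H^i_I(M)$ is faithful.
\end{corollary}
\begin{proof}
Apply \ref{T:coass} (ii) to $H^i_I(M)$ with $\p=(0)$.
\end{proof}

Over a regular local ring containing a field, every non-zero $H^i_I(R)$ is faithful, by results of Huneke--Koh and Lyubeznik (see \cite[\S2]{HJ}). So \ref{C:faith} includes the equicharacteristic case of a conjecture of G. Lyubeznik and T. Y{\i}ld{\i}r{\i}m. That case is due to them \cite{LY} in characteristic $p$ and to Mahmut\c{c}epo\u{g}lu \cite{Mah} in characteristic zero.

The equality in our last result was conjectured by Hellus \cite{He} for all local rings.

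\begin{corollary}\label{C:hellus}
Let $R$ be a local ring of prime characteristic and $I=(x_1,\ldots,x_r)\subseteq\m$, where $r\geq1$. Then
$$\Ass_RD(H^r_I(R))=\{\p\in\Spec R\mid H^r_I(R/\p)\neq0\}.$$
\end{corollary}
\begin{proof}
Put $H=H^r_I(R)$. The functor $H^r_I$ is right exact, so $H/\p H\cong H^r_I(R/\p)$. If $\p\in\Ass D(H)$, then $D(H/\p H)\neq0$. This gives one inclusion.

Conversely, let $H^r_I(R/\p)\neq0$. Then $I\not\subseteq\p$, and the cohomological dimension and the arithmetic rank of $I(R/\p)$ both equal $r$. Hochster and Jeffries \cite[2.6]{HJ} proved that in a domain of prime characteristic, the top local cohomology module of an ideal for which these two numbers agree is faithful. Thus $\Ann_R(H/\p H)=\p$, and \ref{T:coass} (ii) applies.
\end{proof}

In other characteristics, the same argument shows that Hellus's equality is equivalent to the faithfulness over $R/\p$ of all non-zero modules $H^r_I(R/\p)$. We do not settle that question.

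\end{document}
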